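\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Gal}{\mathrm{Gal}}
\DeclareMathOperator{\norm}{N}

\title[Prescribed norms via Kummer theory]{Abelian extensions with prescribed norms via Kummer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Any finitely many non-zero elements of a number field are norms from some extension with a given finite abelian Galois group. We give a short constructive proof of this theorem of Frei, Loughran and Newton, in which Kummer theory and a telescoping product take the place of class field theory. The elements with the prescribed norms come from a closed formula.

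Together with classical facts from class field theory, the same idea gives a short proof of the refinement with local conditions. Two examples are worked out by hand.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In a norm equation $\norm_{L/K}(y)=\alpha$, one usually knows the extension $L/K$ and looks for $y$. Here the field $L$ is unknown as well, and only its Galois group over $K$ is specified. For abelian groups, C.~Frei, D.~Loughran and R.~Newton showed that this problem can always be solved, even for several $\alpha$ at once.

\begin{theorem}[{\cite[Theorem 1.1]{FLN}}]\label{thm:existence}
For every number field $K$, every finite abelian group $G$ and all $\alpha_1,\ldots,\alpha_t\in K^\times$, there exists a Galois extension $L/K$ with group isomorphic to $G$ such that each $\alpha_i$ lies in $\norm_{L/K}(L^\times)$.
\end{theorem}

The original proof counts these extensions by harmonic analysis. Y.~Harpaz and O.~Wittenberg gave a second proof in the appendix to \cite{FLN}, by descent and the fibration method, and later extended the result to supersolvable groups \cite{HW}. A constructive proof is due to Frei and R.~Richard \cite{FR}. They use class field theory and the Chebotarev density theorem to make the $\alpha_i$ local norms everywhere, and then pass to global norms through Tate's criterion for the Hasse norm principle.
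\smallskip

In \S\ref{sec:proof} we prove Theorem \ref{thm:existence} without any of these tools. No local-global principle is needed, because we write down solutions of the norm equations. Besides Galois and Kummer theory, we use only the Chinese remainder theorem and the elementary fact that completely split primes exist. The proof carries over to Hilbertian fields whose characteristic does not divide $|G|$; see \S\ref{sec:hilbertian}.
\smallskip

Frei and Richard in fact prove more, and thereby recover \cite[Corollary 4.11]{FLN}. To state their result, let $I_K$ be the id\`ele group of $K$. For a continuous homomorphism $\psi:I_K/K^\times\to G$, let $L_\psi$ be the class field of its kernel, and $\psi_v$ its restriction to $K_v^\times$. Recall that $L/K$ satisfies the \emph{Hasse norm principle} if $K^\times\cap\norm_{L/K}(I_L)=\norm_{L/K}(L^\times)$.

\begin{theorem}[{\cite[\S2.4]{FR}}]\label{thm:local}
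Let $K$, $G$ and $\alpha_1,\ldots,\alpha_t$ be as above, and let $S$ be a finite set of places of $K$. Let $\psi:I_K/K^\times\to G$ be a continuous homomorphism with $\alpha_i\in\norm_{L_\psi/K}(I_{L_\psi})$ for all $i$. Then there is a continuous surjective homomorphism $\varphi:I_K/K^\times\to G$ such that $\varphi_v=\psi_v$ for all $v\in S$, the Hasse norm principle holds for $L_\varphi/K$, and $\alpha_i\in\norm_{L_\varphi/K}(L_\varphi^\times)$ for all $i$.
\end{theorem}

We give a short proof of this refinement in \S\ref{sec:local}. There we do use class field theory, but neither the Chebotarev density theorem nor Tate's criterion. One application of weak approximation replaces the $S$-units, characteristic morphisms and inductively chosen places of \cite[\S\S2.5--2.9]{FR}.
\smallskip

Computational aspects are discussed in \S\ref{sec:computation}, and \S\ref{sec:illustrations} contains examples.

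\subsection*{Outline of the construction}
We add the cyclic factors of $G$ one at a time. Suppose that $\alpha_i=\norm_{E/K}(\beta_i)$ for the field $E$ built so far. As norms are transitive, it suffices to find a cyclic extension $F/K$ of given degree $n$, with $E\cap F=K$, such that the $\beta_i$ are norms from $EF$ to $E$. We go up to a Galois extension $M/K$ containing all $n$-th roots of the $\beta_i$, and adjoin to it $n$-th roots of all conjugates of a sufficiently general element $x$. The Galois group over $K$ is then a wreath product, and summing coordinates maps it onto $\Z/n\Z$. This defines $F$. The element of norm $\beta_i$ is given by formula \eqref{eq:y}, and its norm is a telescoping product.

In other words, $F/K$ is the corestriction of the Kummer extension $M(\sqrt[n]{x})/M$. This is a classical source of cyclic extensions, see for instance Saltman \cite{Saltman82,Saltman22}. Formula \eqref{eq:y} can be viewed as an explicit form of the projection formula for cyclic algebras, and is modelled on Lagrange resolvents. An induction over cyclic layers occurs, in geometric form, in \cite{HW}.

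For Theorem \ref{thm:local} we keep the general plan of \cite{FR}, which is to multiply $\psi$ by a homomorphism that creates large decomposition groups. We obtain this homomorphism by corestriction again, which for id\`eles just means restriction from $I_M$ to $I_K$.

\section{Elementary proof of Theorem \ref{thm:existence}}\label{sec:proof}

\subsection{Notation}\label{sec:notation}
Fix a finite extension $E/K$, elements $\beta_1,\ldots,\beta_t\in E^\times$ and an integer $n\geq2$. Let $M/K$ be a finite Galois extension containing $E$, a primitive $n$-th root of unity $\zeta$, and all $n$-th roots of the $\beta_i$. We put
\begin{equation*}
\Delta=\Gal(M/K)\quad\text{and}\quad H=\Gal(M/E).
\end{equation*}

\subsection{Independent radicals}\label{sec:radicals}
Recall that infinitely many places of $K$ split completely in $M$. Indeed, let $f\in\Z[X]$ be the minimal polynomial of an algebraic integer generating the normal closure of $M/\Q$. By Euclid's argument, infinitely many primes divide some value of $f$ on $\Z$, and those not dividing the discriminant of $f$ split completely in this normal closure.

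\begin{lemma}\label{lem:radicals}
There is $x\in M^\times$ such that, for any roots $r_\tau=\sqrt[n]{\tau(x)}$, the field $R=M(r_\tau:\tau\in\Delta)$ has degree $n^{|\Delta|}$ over $M$.
\end{lemma}

\begin{proof}
Let $w$ be a prime of $M$ above a completely split prime of $K$, so the primes $\tau w$, for $\tau\in\Delta$, are distinct. By the Chinese remainder theorem, some $x$ has valuation $1$ at $w$ and valuation $0$ at the other $\tau w$. A product $\prod_\tau\tau(x)^{e_\tau}$ then has valuation $e_\tau$ at $\tau w$, so it is an $n$-th power in $M$ only if $n$ divides every $e_\tau$. Kummer theory now gives the degree.
\end{proof}

We fix such $x$, $r_\tau$ and $R$. The monomials $\prod_\tau r_\tau^{e_\tau}$ with $0\leq e_\tau<n$ form a basis of $R$ over $M$, and $R\simeq M[X_\tau:\tau\in\Delta]/(X_\tau^n-\tau(x):\tau\in\Delta)$.

\subsection{The cyclic extension}\label{sec:cyclic}
For $\tau\in\Delta$, let $\sigma_\tau$ be the $M$-automorphism of $R$ with
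\begin{equation*}
\sigma_\tau(r_\tau)=\tau(\zeta)\,r_\tau
\end{equation*}
that fixes the other radicals. The $\sigma_\tau$ form a $\Z/n\Z$-basis of $A=\Gal(R/M)$. We extend the action of $\Delta$ from $M$ to $R$ by $\delta(r_\tau)=r_{\delta\tau}$, which respects the relations $r_\tau^n=\tau(x)$. Evaluating on the radicals, we see that $\delta\sigma_\tau\delta^{-1}=\sigma_{\delta\tau}$. We have found $[R:K]$ automorphisms, so $R/K$ is Galois with group $A\rtimes\Delta$. Since $\Delta$ merely permutes the $\sigma_\tau$, there is a homomorphism
\begin{equation*}
\chi:A\rtimes\Delta\to\Z/n\Z\quad\text{with}\quad\chi(\sigma_\tau)=1\text{ and }\chi(\delta)=0\quad\text{for all }\tau,\delta\in\Delta.
\end{equation*}
Let $F$ be the fixed field of $\ker\chi$. As $\chi$ is already surjective on $A$, the extension $F/K$ is cyclic of degree $n$ and $F\cap M=K$. In particular $F\cap E=K$, and any $\sigma_\tau$ restricts to a generator of $\Gal(EF/E)\simeq\Z/n\Z$.

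The group $\Gal(R/EF)=(A\rtimes H)\cap\ker\chi$ is generated by $H$ and the quotients $\sigma_\tau^{-1}\sigma_{\tau'}$. Hence
\begin{equation}\label{eq:EF}
EF=\{y\in R: y\text{ is fixed by }H,\text{ and }\sigma_\tau(y)\text{ does not depend on }\tau\}.
\end{equation}

\subsection{Elements with prescribed norms}\label{sec:norms}

\begin{lemma}\label{lem:norm}
Each $\beta\in\{\beta_1,\ldots,\beta_t\}$ is a norm from $EF$ to $E$.
\end{lemma}

\begin{proof}
Let $\Lambda\subset M$ be the set of $n$-th roots of $\beta$, which is stable under $H$. Choose $b_\tau\in\Lambda$, for $\tau\in\Delta$, such that $b_{\delta\tau}=\delta(b_\tau)$ for all $\delta\in H$. This amounts to one free choice for each coset $H\tau$. For $\lambda\in\Lambda$, define exponents $e(\lambda,\tau)\in\{0,\ldots,n-1\}$ and a monomial $m_\lambda$ by
\begin{equation}\label{eq:monomial}
\lambda=b_\tau\,\tau(\zeta)^{e(\lambda,\tau)}\quad\text{and}\quad m_\lambda=\prod_{\tau\in\Delta}r_\tau^{e(\lambda,\tau)}.
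\end{equation}
Applying $\delta\in H$ to the first equation gives $e(\delta\lambda,\delta\tau)=e(\lambda,\tau)$. Therefore
\begin{equation}\label{eq:action}
\delta(m_\lambda)=m_{\delta\lambda}\quad\text{for }\delta\in H,\qquad\sigma_\tau(m_\lambda)=\frac{\lambda}{b_\tau}\,m_\lambda\quad\text{for }\tau\in\Delta.
\end{equation}
For $j\geq0$, put $h_j=\sum_{\lambda\in\Lambda}\lambda^jm_\lambda$. The $m_\lambda$ are distinct members of our basis of $R$ over $M$, so $h_j\neq0$. By \eqref{eq:action}, each $h_j$ is fixed by $H$ and satisfies $\sigma_\tau(h_j)=h_{j+1}/b_\tau$. Thus every $\sigma_\tau$ sends $h_{j+1}/h_j$ to $h_{j+2}/h_{j+1}$. By \eqref{eq:EF}, the element
\begin{equation}\label{eq:y}
y=\frac{h_1}{h_0}=\frac{\sum_{\lambda^n=\beta}\lambda\,m_\lambda}{\sum_{\lambda^n=\beta}m_\lambda}
\end{equation}
lies in $EF$, and
\begin{equation*}
\norm_{EF/E}(y)=\frac{h_1}{h_0}\cdot\frac{h_2}{h_1}\cdots\frac{h_n}{h_{n-1}}=\frac{h_n}{h_0}=\beta.\qedhere
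\end{equation*}
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
We use induction on $|G|$, taking $L=K$ if $G$ is trivial. Otherwise, write $G\simeq G'\times\Z/n\Z$ with $n\geq2$. By induction, there are a Galois extension $E/K$ with group $G'$ and elements $\beta_i\in E^\times$ with $\norm_{E/K}(\beta_i)=\alpha_i$. Construct $F$ from these data as in \S\ref{sec:cyclic}, and let $L=EF$. Since $E\cap F=K$, the extension $L/K$ is Galois with group $G$. Lemma \ref{lem:norm} provides $y_i\in L^\times$ with $\norm_{L/E}(y_i)=\beta_i$, and so $\norm_{L/K}(y_i)=\alpha_i$.
\end{proof}

\section{Local conditions}\label{sec:local}
This section proves Theorem \ref{thm:local}. We write $G$ multiplicatively, and call a continuous homomorphism a \emph{morphism}.

\subsection{Class field theory}
We use the following classical facts; see \cite[Chapters V and VI]{Neukirch} or \cite{Tate}.
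\begin{itemize}
\item[(A)] For a finite abelian extension $L/K$, the Artin map $(\,\cdot\,,L/K):I_K\to\Gal(L/K)$ is surjective with kernel $K^\times\norm_{L/K}(I_L)$. It maps $K_v^\times$ onto the decomposition group $D_v$, and its kernel on $K_v^\times$ is the group $K_v^\times\cap\norm_{L/K}(I_L)$ of local norms. If $K\subset E\subset L$ and $z\in I_E$, then $(z,L/E)=(\norm_{E/K}(z),L/K)$. Every morphism $\psi:I_K/K^\times\to G$ is the Artin map of $L_\psi/K$ followed by an embedding $\Gal(L_\psi/K)\to G$.
\item[(B)] If $\Gal(E/K)$ is cyclic with generator $\sigma$, then $E/K$ satisfies the Hasse norm principle (Hasse), and every id\`ele of $E$ of norm $1$ has the form $\sigma(z)/z$ with $z\in I_E$ (Hilbert~90).
\item[(C)] Let $M$ be a number field containing the group $\mu_n$ of $n$-th roots of unity. At each place $w$, the subgroup $M_w^{\times n}$ of $n$-th powers is open, and the Hilbert symbol $(\,\cdot\,,\,\cdot\,)_w$ is a perfect $\mu_n$-valued pairing on $M_w^\times/M_w^{\times n}$. For $x\in M^\times$, the map $a\mapsto\prod_w(a_w,x)_w$ is a morphism $I_M/M^\times\to\mu_n$.
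\end{itemize}
By (A), an element $\alpha\in K^\times$ lies in $\norm_{L_\psi/K}(I_{L_\psi})$ if and only if $\psi_v(\alpha)=1$ for all $v$. From (C) we get the well-known easy case of the Grunwald--Wang theorem.

\begin{lemma}\label{lem:approx}
Let $n$ be the exponent of $G$, let $M$ be a number field containing $\mu_n$, and let $W$ be a finite set of places of $M$. Any given morphisms $\theta_w:M_w^\times\to G$, for $w\in W$, are the restrictions of a single morphism $\theta:I_M/M^\times\to G$.
\end{lemma}

\begin{proof}
Treating each cyclic factor separately, we may assume that $G=\mu_n$. Then $\theta_w=(\,\cdot\,,x_w)_w$ for some $x_w\in M_w^\times$. By weak approximation, some $x\in M^\times$ lies in $x_wM_w^{\times n}$ for all $w\in W$. Take $\theta(a)=\prod_w(a_w,x)_w$.
\end{proof}

\subsection{Hasse norm principle}
The next lemma is a special case of Tate's criterion (see \cite[\S11.4]{Tate} and \cite[Theorem 2]{FR}). We deduce it directly from the cyclic case.

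\begin{lemma}\label{lem:HNP}
Let $L/K$ be a finite abelian extension of number fields such that any two elements of $\Gal(L/K)$ lie in a common decomposition group. Then the Hasse norm principle holds for $L/K$.
\end{lemma}

\begin{proof}
We use induction on $[L:K]$, the case $L=K$ being trivial. Choose a cyclic subextension $E/K$ with $E\neq K$, and $\sigma\in\Gal(L/K)$ restricting to a generator of $\Gal(E/K)$. The decomposition groups of $L/E$ are the groups $D_v\cap\Gal(L/E)$, so $L/E$ inherits the hypothesis and satisfies the Hasse norm principle.

Let $\alpha\in K^\times$ be the norm of $a\in I_L$. By (B), there are $\beta\in E^\times$ and $z\in I_E$ with
\begin{equation*}
\norm_{E/K}(\beta)=\alpha\quad\text{and}\quad\beta=\norm_{L/E}(a)\,\sigma(z)/z.
\end{equation*}
Choose $v$ such that $D_v$ contains $\sigma$ and $(z,L/E)$. As $\sigma\in D_v$, only one place $w$ of $E$ lies above $v$. By (A), there is $u\in E_w^\times\subset I_E$ with $(u,L/E)=(z,L/E)$, and hence $z=cu\norm_{L/E}(a')$ with $c\in E^\times$ and $a'\in I_L$. Now $\sigma(u)/u$ again lies in $E_w^\times$, and its Artin symbol is trivial because its norm to $K$ is $1$. So it is a local norm from $L$, and
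\begin{equation*}
\beta\,\frac{c}{\sigma(c)}=\norm_{L/E}\Big(a\,\frac{\sigma(a')}{a'}\Big)\,\frac{\sigma(u)}{u}\ \in\ E^\times\cap\norm_{L/E}(I_L)=\norm_{L/E}(L^\times).
\end{equation*}
Applying $\norm_{E/K}$, we obtain $\alpha\in\norm_{L/K}(L^\times)$.
\end{proof}

\subsection{Constructing the morphism}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $n$ be the exponent of $G$ and $M=K(\mu_n,\sqrt[n]{\alpha_1},\ldots,\sqrt[n]{\alpha_t})$. For each pair $(g,h)\in G^2$, choose a finite place $v\notin S$ of $K$ that does not divide $n$ and splits completely in $M$, using different places for different pairs. This is possible by the remark at the start of \S\ref{sec:radicals}. Let $T$ be the set of these places. For $v\in T$ we have $\mu_n\subset K_v$ and $v\nmid n$, so $K_v^\times/K_v^{\times n}\simeq(\Z/n\Z)^2$. Hence there is a morphism $f_v:K_v^\times\to G$ whose image contains the pair attached to $v$.

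We apply Lemma \ref{lem:approx} to the places of $M$ above $S\cup T$. For each $v\in T$, we prescribe $\theta_w=f_v/\psi_v$ at one place $w\mid v$, noting that $M_w=K_v$. At all other places above $S\cup T$, we prescribe $\theta_w=1$. With the resulting $\theta$, put
\begin{equation*}
\varphi=\psi\cdot\theta|_{I_K},\quad\text{so that}\quad\varphi_v=\psi_v\prod_{w\mid v}\theta_w|_{K_v^\times}\quad\text{for every place }v.
\end{equation*}
Then $\varphi_v=\psi_v$ for $v\in S$, and $\varphi_v=f_v$ for $v\in T$. The latter shows that $\varphi$ is surjective and, by (A) and Lemma \ref{lem:HNP}, that $L_\varphi/K$ satisfies the Hasse norm principle. Finally, $\alpha_i$ is an $n$-th power in $M$, so $\theta_w(\alpha_i)=1$ at every place $w$ of $M$. Hence $\varphi_v(\alpha_i)=\psi_v(\alpha_i)=1$ for all $v$. Thus $\alpha_i$ lies in $K^\times\cap\norm_{L_\varphi/K}(I_{L_\varphi})=\norm_{L_\varphi/K}(L_\varphi^\times)$.
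\end{proof}

\section{Computations and other base fields}

\subsection{Computing the extension}\label{sec:computation}
All steps in \S\ref{sec:proof} are effective. For each cyclic factor of $G$ one forms the splitting field $M$, searches for one completely split prime, and solves a system of congruences for $x$. No class groups or unit groups are needed.

The large field $R$ can be avoided. Choose integers $c_\tau$ with $\tau(\zeta)^{c_\tau}=\zeta$, and let $s=\prod_\tau r_\tau^{c_\tau}$. Then $\sigma_\tau(s)=\zeta s$ for all $\tau$, so
\begin{equation*}
MF=M(s),\quad\text{where}\quad s^n=\prod_{\tau\in\Delta}\tau(x)^{c_\tau}.
\end{equation*}
The field $F$ consists of the $\Delta$-invariants of $M(s)$, which are found by linear algebra. By \eqref{eq:monomial}, the quotient $m_{\zeta^k\lambda}/m_\lambda$ is $s^k$ times an explicit product of powers of the $\tau(x)$, so \eqref{eq:y} can be evaluated in $M(s)$ too. Still, the degree of $M$ may grow quickly with each cyclic factor, and we do not claim that the method is faster than that of \cite{FR}.

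\subsection{Hilbertian fields}\label{sec:hilbertian}
Theorem \ref{thm:existence} holds for every Hilbertian field $K$ whose characteristic does not divide $|G|$. Indeed, all extensions in the proof remain separable, and only Lemma \ref{lem:radicals} needs a different argument.

Write $M=K(\xi)$, let $Z$ be a variable, and consider
\begin{equation*}
B=M[Z][X_\tau:\tau\in\Delta]/(X_\tau^n-Z+\tau(\xi):\tau\in\Delta),
\end{equation*}
a free $K[Z]$-module of rank $d=|\Delta|\,n^{|\Delta|}$. The $Z-\tau(\xi)$ are distinct primes of $M[Z]$, so by Kummer theory $B\otimes_{K[Z]}K(Z)$ is a separable field extension of $K(Z)$. Choose a primitive element in $B$, with minimal polynomial $P(Z,Y)\in K[Z,Y]$. As $K$ is Hilbertian, $P(c,Y)$ is irreducible for some $c\in K$. The field $K[Y]/(P(c,Y))$ then embeds into $B/(Z-c)$, and both have dimension $d$ over $K$. Hence $B/(Z-c)$ is a field, which is the assertion of Lemma \ref{lem:radicals} for $x=c-\xi$.

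\section{Illustrations}\label{sec:illustrations}

\subsection{A cyclic quartic extension of $\Q$ with norm $-4$}
Take $E=K=\Q$, $n=4$ and $\beta=-4=(1+i)^4$. We can use $M=\Q(i)$, $\zeta=i$ and $x=2+i$. Let $\tau$ be complex conjugation, and choose $b_1=1+i$ and $b_\tau=1-i$. For $\lambda=i^k(1+i)$ with $0\leq k\leq3$, we find $m_\lambda=r_1^kr_\tau^{3-k}$. In terms of $s=r_1/r_\tau$, formula \eqref{eq:y} becomes
\begin{equation*}
y=(1+i)\,\frac{1-s}{1-is},\quad\text{where}\quad s^4=\frac{2+i}{2-i}.
\end{equation*}
Eliminating $s$ gives $(2-i)(y-1-i)^4=(2+i)(y-1+i)^4$, that is,
\begin{equation*}
y^4+4y^3-24y^2+24y-4=0.
\end{equation*}
As $M(y)=M(s)$, the element $y$ generates the cyclic quartic field $F$, and its norm is visibly $-4$.

\subsection{The norm $37/16$ and the group $(\Z/2\Z)^2$}
This problem is treated in \cite[\S4.1]{FR}. Since $2$ has norm $16$ in every quartic field, we may work with $\alpha=37$.

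For $n=2$, our construction gives $F=K(\sqrt d)$, where $d=\norm_{M/K}(x)$ and $\sqrt d=\prod_\tau r_\tau=m_\lambda m_{-\lambda}$. If $\beta=\lambda^2$ is not a square in $E$, then $m_{\pm\lambda}^2=u\pm v\lambda$ with $u,v\in E$, and
\begin{equation*}
d=u^2-\beta v^2,\qquad y=\lambda\,\frac{m_\lambda-m_{-\lambda}}{m_\lambda+m_{-\lambda}}=\frac{u-\sqrt d}{v}.
\end{equation*}

In the first step, $E=\Q$ and $M=\Q(\sqrt{37})$. We can take $x=6+\sqrt{37}$, since $x$, its conjugate and their product $d=-1$ are non-squares in $M$. With $b_\tau=\tau(\sqrt{37})$ we get $u=6$ and $v=-1$. This yields the field $\Q(i)$ and the element $-6+i$ of norm $37$.

In the second step, $E=\Q(i)$ and $\beta=-6+i$. Let $M=\Q(\lambda,\mu)$, where $\lambda^2=-6+i$ and $\mu^2=-6-i$. We take $x=2+i+\lambda+\mu$, with the eight conjugates $2\pm i\pm\lambda\pm\mu$. Choosing $b_\tau=\mp\lambda$ according as $\pm\lambda$ appears in $\tau(x)$, we get
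\begin{equation*}
m_\lambda^2=\big((2+i+\lambda)^2-\mu^2\big)\big((2-i+\lambda)^2-\mu^2\big)=(-99+32i)+(40+16i)\lambda,
\end{equation*}
and so $d=18121$. This is a prime number that is unramified in $M$. Hence $x$ generates a prime ideal with eight distinct conjugates, as in the proof of Lemma \ref{lem:radicals}. We conclude that
\begin{equation*}
\norm_{L/\Q}\left(\frac{-99+32i-\sqrt{18121}}{80+32i}\right)=\frac{37}{16}\quad\text{for}\quad L=\Q\big(i,\sqrt{18121}\big).
\end{equation*}

\end{document}
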